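# A short proof of the Fourier characterization of Nevanlinna measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nedic and Saksman proved that a positive measure on $\mathbb R^n$ of admissible growth is a Nevanlinna measure if and only if its Fourier transform is supported in $[0,\infty)^n\cup(-\infty,0]^n$. We prove this directly from the definitions. In each direction we average the hypothesis over translations and then apply dominated convergence once. No multiplier theorem, Paley–Wiener theorem or several complex variables theory is used.

## 1. The theorem and previous work

Let $n\ge2$ and let $\mathbb C^+$ be the upper half-plane. For $z=x+iy\in(\mathbb C^+)^n$, $t\in\mathbb R^n$ and $j\ne k$, put

$$
N^{jk}_z(t)=\frac{1}{(t_j-z_j)^2\,(t_k-\bar z_k)^2}\prod_{\ell\ne j,k}\frac{2y_\ell}{|t_\ell-z_\ell|^2}.
$$

A positive Borel measure $\mu$ on $\mathbb R^n$ is a *Nevanlinna measure* if

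$$
\int\prod_{\ell=1}^n\frac1{1+t_\ell^2}\,d\mu(t)<\infty \tag{G}
$$

and

$$
\int N_z^{jk}\,d\mu=0\qquad\text{for all } z\in(\mathbb C^+)^n \text{ and all } j<k. \tag{N}
$$

This is the definition in [NS, §2.1]. The kernel there differs from ours by the constant factor $i^{n-2}$, since $(t-z)^{-1}-(t-\bar z)^{-1}=2iy/|t-z|^2$. Luger and Nedic [LN] showed that these are exactly the representing measures of holomorphic functions on $(\mathbb C^+)^n$ with non-negative imaginary part.

We write $\widehat f(t)=\int f(\xi)e^{-it\cdot\xi}\,d\xi$. Under (G), $\mu$ is a tempered distribution, and $\widehat\mu$ is defined by $\langle\widehat\mu,\varphi\rangle=\int\widehat\varphi\,d\mu$.

**Theorem** (Nedic–Saksman [NS, Theorem 3.2]). *A positive Borel measure $\mu$ on $\mathbb R^n$ satisfying (G) is a Nevanlinna measure if and only if*

$$
\operatorname{supp}\widehat\mu\subset[0,\infty)^n\cup(-\infty,0]^n .
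$$

The analogue for the polydisc, in terms of Fourier coefficients, goes back to Korányi and Pukánszky [KP]. On $\mathbb R^n$, condition (N) says formally that $m\widehat\mu=0$ for certain explicit functions $m$. The difficulty is that $m$ is not smooth, while $\widehat\mu$ is only a distribution.

The proof in [NS] handles this in four steps.

1. Condition (N) is replaced by pluriharmonicity of the Poisson integral, using [LN].
2. A multiplier lemma [NS, Lemma 3.1] is proved on a weighted Banach space of measures. It applies to symbols whose derivatives of order at most two in each variable are finite measures.
3. The measure is regularized, and limits are taken in $\mathcal S'$.
4. For sufficiency, the symbol is also translated, and a second limit is taken using the continuity statement of the lemma.

This is the only proof of the full equivalence that I know of. It is noted in [NS, Remark 3.4] that one direction can also be deduced from extended Paley–Wiener theorems. Calzi [C] observes that the analogous support condition is necessary for pluriharmonicity on symmetric tube domains, and shows that it is not sufficient on the irreducible ones of rank two.

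**What is new.** The contribution of this note is the proof, which replaces steps 1–4 by two short averaging arguments. The product $m\widehat\mu$ is never formed, and every limit is a limit of absolutely convergent integrals. The proof treats each pair of indices separately, as follows.

**Proposition.** *Let $\mu$ satisfy (G), fix $j\neq k$, and let $Q_{jk}=\{\xi\in\mathbb R^n:\xi_j>0>\xi_k\}$. The following are equivalent:*

* **(a)** $\int N_z^{jk}\,d\mu=0$ *for all* $z\in(\mathbb C^+)^n$;
* **(b)** $\int\widehat\varphi\,d\mu=0$ *for all* $\varphi\in C_c^\infty(Q_{jk})$, *that is, $\widehat\mu$ vanishes on $Q_{jk}$.*

**The Proposition implies the Theorem.** Since $\mu$ is real and $N_z^{kj}=\overline{N_z^{jk}}$, condition (N) is equivalent to (a) for all $j\ne k$. The union of the open sets $Q_{jk}$ is the complement of $[0,\infty)^n\cup(-\infty,0]^n$. Hence the support condition is equivalent to (b) for all $j\neq k$. ∎

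## 2. Proof of the Proposition

Write $Q=Q_{jk}$ and $N_z=N_z^{jk}$. By (G), $N_z$ and all Schwartz functions lie in $L^1(\mu)$. We have

$$
N_z=\widehat{m_z},\qquad\text{where}\quad m_z(\xi)=\chi_Q(\xi)\,|\xi_j\xi_k|\,e^{ix\cdot\xi-\sum_\ell y_\ell|\xi_\ell|}\in L^1(\mathbb R^n). \tag{1}
$$

Indeed, the integral defining $\widehat{m_z}$ is a product of one-dimensional integrals, and in one variable

$$
\int_0^\infty s\,e^{i(x-t)s-ys}\,ds=\frac{-1}{(t-z)^2},\qquad
\int_{\mathbb R}e^{i(x-t)s-y|s|}\,ds=\frac{2y}{|t-z|^2}.
$$

The first formula gives the $j$-th factor, its complex conjugate gives the $k$-th, and the second formula gives the others.

### (b) implies (a)

Choose $\varphi\in C_c^\infty(Q)$ with $\int\varphi=1$. Let $\varepsilon>0$ and $\eta\in Q$. Since $\eta+\varepsilon Q\subset Q$, the function $\xi\mapsto\varepsilon^{-n}\varphi((\xi-\eta)/\varepsilon)$ also lies in $C_c^\infty(Q)$. So (b) gives

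$$
\int e^{-it\cdot\eta}\,\widehat\varphi(\varepsilon t)\,d\mu(t)=0 .
$$

Multiply by $m_z(\eta)$ and integrate over $\eta\in Q$. Fubini's theorem applies because $m_z\in L^1(\mathbb R^n)$ and $\widehat\varphi(\varepsilon\,\cdot)\in L^1(\mu)$. By (1),

$$
\int N_z(t)\,\widehat\varphi(\varepsilon t)\,d\mu(t)=0 .
$$

Let $\varepsilon\to0$. Since $\widehat\varphi$ is bounded and continuous with $\widehat\varphi(0)=1$, dominated convergence gives (a).

### (a) implies (b)

Let

$$
P_\varepsilon(t)=\prod_{\ell=1}^n\frac{\varepsilon}{\pi(t_\ell^2+\varepsilon^2)}
$$

be the Poisson kernel. Its Fourier transform is $e^{-\varepsilon|\xi|_1}$, where $|\xi|_1=\sum_\ell|\xi_\ell|$. Condition (G) says that $P_1\in L^1(\mu)$. Every Schwartz function $f$ satisfies $|f|\le C_fP_1$, so

$$
P_\varepsilon*|f|\;\le\; C_f\,P_\varepsilon*P_1\;=\;C_f\,P_{1+\varepsilon}\;\le\;2^nC_f\,P_1\qquad(0<\varepsilon\le1). \tag{2}
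$$

Let $\varphi\in C_c^\infty(Q)$. Then $\varphi/|\xi_j\xi_k|$ also lies in $C_c^\infty(Q)$. By Fourier inversion it equals $\int g(x)e^{ix\cdot\xi}\,dx$ for a Schwartz function $g$. With $\mathbf 1=(1,\dots,1)$, the definition of $m_z$ gives

$$
\int g(x)\,m_{x+i\varepsilon\mathbf 1}(\xi)\,dx=e^{-\varepsilon|\xi|_1}\varphi(\xi).
$$

The integrand is integrable in $(x,\xi)$, so we may take Fourier transforms under the integral sign:

$$
\int g(x)\,N_{x+i\varepsilon\mathbf 1}(t)\,dx=(P_\varepsilon*\widehat\varphi)(t). \tag{3}
$$

Integrate (3) against $\mu$. We have $|N_{x+i\varepsilon\mathbf 1}(t)|=2^{n-2}\pi^n\varepsilon^{-2}P_\varepsilon(t-x)$, so (2) with $f=g$ justifies Fubini's theorem. By (a),

$$
\int P_\varepsilon*\widehat\varphi\;d\mu=0\qquad(0<\varepsilon\le1).
$$

Let $\varepsilon\to0$. Then $P_\varepsilon*\widehat\varphi\to\widehat\varphi$ pointwise, and (2) with $f=\widehat\varphi$ supplies a $\mu$-integrable majorant. Dominated convergence gives (b). ∎

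This completes the proof of the Theorem.

## 3. Remarks

**Sources of the ideas.** The symbol in (1) appears, up to sign conventions, in [NS, (3.4)]. Damping $\mu$ by $\widehat\varphi(\varepsilon t)$ is also used there, with a radial bump $\varphi$ centred at the origin. Placing the bump inside the cone is a standard device from the theory of Hardy spaces on tubes. Here it removes the translation of the symbol and the second limit. In the other direction, the only estimate needed is (2), which is the classical semigroup law for the Poisson kernel.

**The coordinate hyperplanes.** For necessity, the arXiv version of [NS] argues that $\widehat\mu$ vanishes wherever the symbol is smooth and non-zero. When $n\ge3$, the symbol is not smooth on the hyperplanes $\xi_\ell=0$ with $\ell\ne j,k$, and these meet $Q_{jk}$. Points such as $(1,-1,0)$ therefore need an additional argument in that approach. The proof above covers them, because it divides only by $|\xi_j\xi_k|$, which is smooth and non-zero on all of $Q_{jk}$. The non-smooth factor $e^{-\varepsilon|\xi|_1}$ disappears in the limit.

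**Complex measures.** The proof of the Proposition does not use positivity. It applies to any complex Radon measure $\mu$ such that $|\mu|$ satisfies (G), with $L^1(|\mu|)$ in place of $L^1(\mu)$.

**Pluriharmonicity.** Nevanlinna measures are sometimes defined instead by requiring, in addition to (G), that

$$
u(z)=\int\prod_{\ell=1}^n\frac{2y_\ell}{|t_\ell-z_\ell|^2}\,d\mu(t)
$$

be pluriharmonic. The equivalence with (N) is known [LN] and was not used above. We recall the verification so that both definitions are covered.

The $\ell$-th factor of the integrand equals $i(t_\ell-\bar z_\ell)^{-1}-i(t_\ell-z_\ell)^{-1}$. This factor and its derivatives in $z_\ell$ and $\bar z_\ell$ are $O((1+t_\ell^2)^{-1})$, locally uniformly in $z_\ell$. We may therefore differentiate under the integral sign, which gives

$$
\partial_{z_j}\partial_{\bar z_j}u=0,\qquad \partial_{z_j}\partial_{\bar z_k}u(z)=\int N_z^{jk}\,d\mu\quad(j\ne k).
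$$

Hence $u$ is pluriharmonic exactly when (N) holds.
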